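\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hbul}{\opH^\bullet}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ue}{U_\ve}
\newcommand{\wt}{\widetilde}
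\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Cohomology rings for specializations of quantized enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ue$ be the De Concini--Kac quantized enveloping algebra of a simple Lie algebra $\g$, with parameter $\ve$ in an arbitrary field $k$. We determine exactly when the ring $\Hbul(\Ue,k)$ is isomorphic to the singular cohomology ring $\Hbul(G,k)$ of the corresponding simply connected compact Lie group. For $k=\C$ this gives the precise set of parameters for which the cohomology is the classical exterior algebra, and it proves two conjectures of Drupieski. In odd characteristic it shows that the quantum group detects the torsion in the cohomology of $G$.
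\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a compact, simply connected, simple Lie group of rank $r$, with complexified Lie algebra $\g$. By classical theorems of Hopf and Cartan, the rings $\Hbul(G,\C)$ and $\Hbul(\g,\C)$ are exterior algebras on generators of degrees $2m_1+1,\ldots,2m_r+1$, where the $m_i$ are the exponents of $\g$. We call these the \emph{classical degrees}. Drupieski \cite{Dru} proved that the cohomology of the quantized enveloping algebra $U_q$ over $\C(q)$ is also an exterior algebra generated in the classical degrees. For the specializations $\Ue$ with $\ve\in\C^\times$, he obtained the same answer outside an unspecified finite set of parameters. He showed that this set contains no transcendental number and no root of unity of prime order greater than $3(h-1)$, where $h$ is the Coxeter number. He conjectured that it contains only roots of unity, and none of odd order greater than $h$ (and prime to $3$ in type $G_2$) \cite[Conjectures 5.5 and 5.6]{Dru}. We know of no later work that settles either conjecture.

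In this paper we find the exceptional set exactly, and we do so over every field $k$. Let $\ell\le\infty$ be the multiplicative order of $\ve^2$, let $D\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots, and let $h^\vee$ be the dual Coxeter number. Throughout we make the usual assumption $\ell>D$, under which the root vectors of $\Ue$ are defined. It holds for all the parameters in the set $\C_\g$ considered in \cite[\S5]{Dru}. Call $\ve$ \emph{admissible} if $\ell=\infty$, or if the following two conditions hold (see Table \ref{table:bounds}).
\begin{itemize}
\item[(A1)] One has $\ell\ge h$, and also $\ell\ge Dh^\vee$ if $D$ divides $\ell$.
\item[(A2)] If $\g$ has type $A_{n-1}$ with $n$ odd, then $\ve$ does not have order $n$.
\end{itemize}
Our main result, Theorem \ref{theorem:main}, states that as graded algebras
\[
\Hbul(\Ue,k)\cong\Hbul(G,k)\quad\text{if and only if}\quad \chr k\ne2\text{ and $\ve$ is admissible.}
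\]
Both conjectures follow, and so does the main theorem of \cite{Dru}, which we do not use. In positive characteristic the isomorphism holds even at the odd torsion primes of $G$, where the answer is not an exterior algebra. For inadmissible $\ve$ and $\chr k\neq 2$ we prove that $\Hbul(\Ue,k)$ is strictly larger than $\Hbul(G,k)$, but we do not compute it.

\begin{table}[htbp]
\begin{tabular}{lccccccccc}
\hline
Type & $A_r$ & $B_r$ & $C_r$ & $D_r$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
\hline
$h$ & $r+1$ & $2r$ & $2r$ & $2r-2$ & $12$ & $18$ & $30$ & $12$ & $6$\\
$Dh^\vee$ & $r+1$ & $4r-2$ & $2r+2$ & $2r-2$ & $12$ & $18$ & $30$ & $18$ & $12$\\
\hline
\end{tabular}
\medskip
\caption{The bounds in condition (A1).}\label{table:bounds}
\end{table}

The key step is Theorem \ref{theorem:flag}, which identifies the cohomology of $\Ue$ relative to its torus with the cohomology of a flag manifold. To prove it we deform the relative cohomology by a central element, using the higher homotopies of Shamash and Eisenbud \cite{Sha,Eis}, and we recognize the result as the ring of functions on a Weyl group orbit. The description of the cohomology of a flag manifold by such an orbit goes back to Carrell \cite{Car}, and the link between category $\mathcal O$ and flag manifolds with modular coefficients to Soergel \cite{Soe}. In Section \ref{section:admissible} we pass to absolute cohomology by means of a theorem of Kac \cite{Kac}. The converse is proved in Section \ref{section:converse}. It combines an Euler characteristic computation with the adjoint action of divided powers on the even part of the quantum group, an action studied by Habiro and L\^e \cite{HL} and by Losev, Tsymbaliuk and Vu \cite{LTV}.

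For $k=\C$ and odd order greater than $h$ there is another natural approach, which we do not take. It is to combine the cohomology of the small quantum group, computed by Ginzburg and Kumar \cite{GK}, with a spectral sequence argument like that of Friedlander and Parshall \cite{FP}. Exceptional behavior in type $A$, related to (A2), also occurs for small quantum groups \cite{BNPP}.

\subsection{Notation}

Let $\Phi\supset\Phi^+$ be the roots and positive roots of $\g$, with simple roots $\alpha_i$, fundamental weights $\omega_i$, root lattice $Q$, weight lattice $X$, and $\rho=\sum\omega_i$. Write $W$ for the Weyl group and $l(w)$ for the length of $w\in W$. Normalize the inner product so that $d_\alpha=(\alpha,\alpha)/2$ equals $1$ for short roots. Then $(X,Q)\subseteq\Z$. Put $d_i=d_{\alpha_i}$, $q_i=q^{d_i}$ and $a_{ij}=\pair{\alpha_j}{\alpha_i}$.

For the quantized enveloping algebra over $\Q(q)$ we follow the conventions of \cite{Jan}, and we adjoin the elements $K_\lambda$ for all $\lambda\in X$. Thus $K_i=K_{\alpha_i}$, and $K_\lambda xK_\lambda^{-1}=q^{(\lambda,\mu)}x$ if $x$ has degree $\mu$ in the usual $Q$-grading. Let $\cz$ be the ring obtained from $\Z[q,q^{-1}]$ by inverting $q^{2j}-1$ for $1\le j\le D$. The De Concini--Kac form $U_\cz$ is the $\cz$-subalgebra generated by the $E_i$, $F_i$ and $K_i^{\pm1}$. Since $\ell>D$, the field $k$ is a $\cz$-algebra via $q\mapsto\ve$. We set $\Ue=U_\cz\otimes_\cz k$ and $\Hbul(\Ue,k)=\Ext^\bullet_{\Ue}(k,k)$. This ring is graded-commutative, because $\Ue$ is a Hopf algebra.

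Call $\ve$ \emph{regular} if $\ve^{2(\rho,\alpha)}\ne1$ for all $\alpha\in\Phi^+$. Suppose $\ell<\infty$. Let $\ell_\alpha$ be the order of $\ve^{2d_\alpha}$, and put $\ell_i=\ell_{\alpha_i}$. Then $\ve$ is regular if and only if no $\pair{\rho}{\alpha}$ is divisible by $\ell_\alpha$. The numbers $\pair{\rho}{\alpha}$ take exactly the values $1,\ldots,h-1$ on $\Phi^+$, and exactly the values $1,\ldots,h^\vee-1$ on the long positive roots. As $Dh^\vee\ge h$, regularity is therefore equivalent to (A1), and it implies
\begin{equation}\label{eq:alcove}
0<\pair{\rho}{\alpha}<\ell_\alpha\qquad\text{for all }\alpha\in\Phi^+.
\end{equation}
We will use the $W$-stable lattices
\[
Q_\ve=\{\mu\in Q:\ve^{(\mu,\nu)}=1\text{ for all }\nu\in Q\},\qquad
Q^*=\{\mu\in Q:\ve^{2(\mu,\nu)}=1\text{ for all }\nu\in X\}.
\]
Both are zero if $\ell=\infty$. Otherwise $Q^*=\bigoplus\Z\ell_i\alpha_i$ is the root lattice of $\{\ell_\alpha\alpha:\alpha\in\Phi\}$, which is a rescaling of $\Phi$ or of its dual. Note that $2Q^*\subseteq Q_\ve$.

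\section{Resolutions and central elements}

\subsection{A finite resolution}

For a lattice $M$ with $2Q\subseteq M\subseteq X$, let $U^M_\cz$ be the $\cz$-algebra generated by the $E_i$, the $\wt F_i=F_iK_i$, and the $K_\lambda$ with $\lambda\in M$. We need only $M=Q$, which gives $U_\cz$, and $M=2Q$ or $2X$. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $\wt F_i$. A word of degree $-\beta$ in the $\wt F_i$ is the same word in the $F_i$, multiplied by $K_\beta$ and by a power of $q$ that depends only on $\beta$. Hence $E_i\mapsto\wt F_i$ defines an isomorphism $U^+\cong U^-$. One has
\begin{equation}\label{eq:EF}
E_i\wt F_j-q^{-(\alpha_i,\alpha_j)}\wt F_jE_i=\delta_{ij}\frac{K_i^2-1}{q_i-q_i^{-1}},
\end{equation}
so there is a triangular decomposition $U^M_\cz\cong U^-\otimes\cz[M]\otimes U^+$. The ordered monomials in the root vectors $E_{\beta_1},\ldots,E_{\beta_N}$ form a $\cz$-basis of $U^+$ \cite[\S2.3]{LTV}. Write $\wt F_\beta\in U^-$ for the image of $E_\beta$.

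\begin{lemma}\label{lemma:resolution}
The trivial $U_\cz^M$-module has a $Q$-graded free resolution $P$ in which $P_n$ has a basis whose degrees are the weights of $\Lambda^n\g$, counted with multiplicity. The same holds for $U^\pm$, with $\fn^\pm$ in place of $\g$. These resolutions remain exact after any base change.
\end{lemma}

\begin{proof}
We use a version of the filtration in \cite[\S1.7]{DK}. For $i<j$, a $q$-commutator of $E_{\beta_i}$ and $E_{\beta_j}$ is a combination of monomials in the $E_{\beta_m}$ with $i<m<j$ \cite[Theorem 9.3]{DP}. By \eqref{eq:EF}, a $q$-commutator of $E_\beta$ and $\wt F_\gamma$ involves only monomials of total height less than $\hgt\beta+\hgt\gamma$. Give the $K_\lambda$ filtration degree $0$, and give $E_{\beta_j}$ and $\wt F_{\beta_j}$ filtration degree $(2h)^{N+1}\hgt\beta_j+(2h)^j$. Then all these relations lower the degree, so $\gr U^M_\cz$ is the smash product of a $q$-polynomial algebra in $2N$ variables with $\cz[M]$. Its trivial module has a Koszul resolution of the stated shape, and this lifts to a filtered free resolution \cite[\S7.6]{MR}. The argument for $U^\pm$ is the same. All the resolutions split over $\cz$, which gives the last claim.
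\end{proof}

\subsection{Graded modules}

Let $B$ be a commutative $\cz$-algebra, and write $\ve$ for the image of $q$ in $B$. We keep the symbols $U^M$, $U^\pm$ and $P$ after base change to $B$. Let $\cg$ be the category of $Q$-graded $U^M$-modules, and let $B_\mu$ be the trivial module placed in degree $\mu$. Then $\Hbul(U^M,B)$ is the direct sum of the \emph{weight spaces}
\[
\Hbul(U^M,B)_\mu=\Ext^\bullet_\cg(B_0,B_\mu).
\]
Over a field, this space is dual to the degree $\mu$ part of the homology $\opH_\bullet(U^M,B)$.

For $\lambda\in M$, let $\kappa_\lambda$ act on the degree $\nu$ part of a graded module as $\ve^{-(\lambda,\nu)}K_\lambda$. This is a natural module automorphism. Thus $\cg$ is linear over the Laurent polynomial ring $S=B[\kappa_\lambda:\lambda\in M]$, and free objects of $\cg$ are free over $S$. Let $\fm\subset S$ be the ideal generated by the $\kappa_\lambda-1$, and let $\cc\subset\cg$ consist of the modules killed by $\fm$. On an object of $\cc$ the action of each $K_\lambda$ is determined by the grading, so \emph{$\cc$ does not depend on $M$}. Define the \emph{relative cohomology}
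\[
R=\Ext^\bullet_\cc(B_0,B_0),\qquad R_\mu=\Ext^\bullet_\cc(B_0,B_\mu).
\]
In the second formula we assume $\ve^{(\mu,\lambda)}=1$ for all $\lambda\in M$, so that $B_\mu$ lies in $\cc$.

\begin{lemma}\label{lemma:weights}
Suppose $B=k$ is a field.
\begin{enumerate}
\item If $\Hbul(U^M,k)_\mu\ne0$, then $\ve^{(\mu,\lambda)}=1$ for all $\lambda\in M$.
\item If $\chr k\ne2$ and $\mu\in Q_\ve$, then $\Hbul(U^Q,k)_\mu\cong\Hbul(U^{2Q},k)_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $\Ext$-group in $\cg$ vanishes if some $\kappa_\lambda$ acts on its two arguments by different scalars. This proves (1). The algebra $U^Q$ is free over $U^{2Q}$, and $U^Q\otimes_{U^{2Q}}k_0$ is the direct sum of the $2^r$ one-dimensional modules on which each $K_i$ acts by a sign. By the first sentence, only the trivial summand has extensions with $k_\mu$. So (2) follows from Shapiro's lemma.
\end{proof}

\subsection{Higher homotopies}\label{subsection:homotopies}

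Let $d$ be the differential of $P$, and let $\ce=\End_\cg(P)$. This is a bounded differential graded algebra with cohomology ring $\Hbul(U^M,B)_0$. Choose a basis $\lambda_1,\ldots,\lambda_r$ of $M$ and put $y_i=\kappa_{\lambda_i}-1$. Let $y_0\in U^M$ be any central element of degree zero that kills the trivial module. Introduce central variables $s$ and $u=(u_1,\ldots,u_r)$, all of cohomological degree $2$.

\begin{lemma}\label{lemma:delta}
There is an element $\delta=\delta(s,u)\in\ce[s,u]$ of degree $1$ with
\[
\delta(0,0)=d\qquad\text{and}\qquad\delta^2=sy_0+u_1y_1+\cdots+u_ry_r.
\]
\end{lemma}

\begin{proof}
This is the argument of \cite[Theorem 7.1]{Eis}. We construct $\delta=\sum\delta_j$ with $\delta_j$ homogeneous of polynomial degree $j$, starting from $\delta_0=d$. Each $y_i$ is null-homotopic on $P$, and the homotopies give $\delta_1$. For $j\ge2$ put $\delta_{<j}=\delta_0+\cdots+\delta_{j-1}$, and let $c_j$ be the part of $\delta_{<j}^2$ of polynomial degree $j$. Since $\delta_{<j}$ commutes with its square and with the $y_i$, one has $[d,c_j]=0$. The coefficients of $c_j$ have degree $2-2j<0$, so they are coboundaries. Choose $\delta_j$ with $[d,\delta_j]=-c_j$. The process stops because $\ce$ is bounded.
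\end{proof}

As $\delta^2$ is central, the graded commutator $\partial=[\delta,-]$ makes $\ce[s,u]$ a differential graded algebra. So is its quotient $\ce[u]$ obtained by setting $s=0$.

\begin{lemma}\label{lemma:shamash}
The space $R_\mu$ is the cohomology of $\Hom_\cg(P,B_\mu)[u]$, with differential given by composition with $\delta(0,u)$. There is an algebra isomorphism $\Hbul(\ce[u])\cong R$. If $\Hbul(U^M,B)_\mu=0$, then $R_\mu=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graded dual of $B[u]$, and give $\overline P=(P/\fm P)\otimes_B\Gamma$ the differential $\delta(0,u)$. The complex $P$ is an $S$-free resolution of $S/\fm$, and $y_1,\ldots,y_r$ is a regular sequence generating $\fm$. In this situation the theorem of Shamash and Eisenbud \cite[Theorem 7.2]{Eis} says that $\overline P$ is a resolution of $S/\fm=B$. Its terms are projective in $\cc$, and $\Hom_\cc(\overline P,B_\mu)=\Hom_\cg(P,B_\mu)[u]$. This proves the first claim.

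The $u$-adic filtrations on our complexes are finite in each degree, which gives the last claim. It also shows that the composite
\[
\ce[u]\to\End_\cc(\overline P)\to\Hom_\cc(\overline P,B_0)
\]
is a quasi-isomorphism, since it is one modulo $u$. The second map is a quasi-isomorphism, and the first is multiplicative.
\end{proof}

\subsection{Central elements}

Let $\chi_i=\sum_\nu m_{i\nu}e^\nu$ be the character of the $i$-th fundamental representation, and let $I^-$ be the augmentation ideal of $U^-$. The next lemma is known; compare the descriptions of the Harish-Chandra center in \cite{HL,LTV}.

\begin{lemma}\label{lemma:center}
There are central elements $z_1,\ldots,z_r\in U^{2X}_\cz$ of degree zero with
\[
z_i\equiv\sum_\nu m_{i\nu}\,q^{2(\rho,\nu)}K_{2\nu}\pmod{I^-U^{2X}_\cz}.
\]
\end{lemma}

\begin{proof}
Let $V$ be the dual of the $i$-th fundamental module, and let $\mathcal R$ be the universal $R$-matrix. The quantum trace $z_i$ of $\mathcal R_{21}\mathcal R$ over $V$ is central and has the stated Harish-Chandra projection; see \cite{Dri,Bau} and \cite[6.23--6.24]{Jan}. By the expression for the quasi-$R$-matrix in PBW bases \cite[8.29--8.30]{Jan}, $z_i$ is a $\Z[q,q^{-1}]$-combination of elements
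\[
\tr\bigl(E^{(a)}F^{(b)}\mid V_{-\nu}\bigr)\,F^aK_{\beta+2\nu}E^b.
\]
Here $F^a$ and $E^b$ are PBW monomials of degrees $-\beta$ and $\beta$, and $E^{(a)}$, $F^{(b)}$ are the corresponding monomials in divided powers. The traces lie in $\Z[q,q^{-1}]$ because divided powers preserve a lattice in $V$. Also $F^aK_\beta\in U^-$. Hence $z_i\in U^{2X}_\cz$.
\end{proof}

Take $M=2X$, and for $\lambda\in Q$ set
\[
Y_\lambda=(P/I^-P)_\lambda.
\]
This is a bounded complex of free $S$-modules on which $\ce$ acts. Since $P$ is free over $U^-$, its homology is $\opH_\bullet(U^-,B)_\lambda$. The ideal $\fm$ kills this homology, because it acts null-homotopically on $P$. By Lemma \ref{lemma:center}, $z_i$ acts on $Y_\lambda$ as multiplication by
\begin{equation}\label{eq:action}
\sum_\nu m_{i\nu}\,\ve^{2(\lambda+\rho,\nu)}\kappa_{2\nu}\in S.
\end{equation}
On the trivial module it acts by the scalar $\sum_\nu m_{i\nu}\ve^{2(\rho,\nu)}$.

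\section{Relative cohomology}

\subsection{Verma modules}

In this subsection and the next, $B=k$ is any field. For $\lambda\in Q$, let $\Delta(\lambda)\in\cc$ be the Verma module of highest weight $\lambda$. It is free of rank one over $U^-$. By Frobenius reciprocity, $\Ext_\cc^\bullet(\Delta(\lambda),-)$ is $\Ext^\bullet(k_\lambda,-)$ computed in graded $U^+$-modules.

\begin{lemma}\label{lemma:verma}
For all $n$ one has
\[
\dim R^n_\mu\le\sum_{\lambda\in Q}\ \sum_{i+j=n}\dim\opH_i(U^-,k)_\lambda\cdot\dim\opH_j(U^+,k)_{\mu-\lambda}.
\]
The Euler characteristic of $R_\mu$ is the coefficient of $e^\mu$ in $\prod_{\alpha\in\Phi}(1-e^\alpha)$.
\end{lemma}

\begin{proof}
Let $L$ be a nonzero object of the bounded derived category of $\cc$. Assume that the weights of its homology are bounded above and that $\opH_\bullet(U^-,L)$ is finite-dimensional. Choose a maximal weight $\lambda$ of the homology, say with $\opH_i(L)_\lambda\ne0$. By maximality,
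\[
\Hom(\Delta(\lambda)[i],L)\cong\opH_i(L)_\lambda\cong\opH_i(U^-,L)_\lambda.
\]
A nonzero element of this space gives a map $\Delta(\lambda)[i]\to L$ that is injective on $U^-$-homology. Its cone satisfies the same assumptions, and the dimension of its $U^-$-homology is smaller by one. By induction, $L$ is an iterated extension of objects $\Delta(\lambda)[i]$, one for each basis vector of each $\opH_i(U^-,L)_\lambda$.

Take $L=k_0$ and apply $\Ext_\cc^\bullet(-,k_\mu)$. This gives the inequality, and it shows that the two sides have the same alternating sum. By Lemma \ref{lemma:resolution}, the graded Euler characteristic of $\opH_\bullet(U^\pm,k)$ is $\prod_{\alpha>0}(1-e^{\pm\alpha})$.
\end{proof}

\subsection{Kostant's theorem}

The following form of Kostant's theorem is proved in \cite{UGA} for generic $q$ and for complex roots of unity of odd order. We need it for all regular parameters, and we give a proof by the method of Casselman and Osborne \cite{CO}.

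\begin{lemma}\label{lemma:kostant}
If $\ve$ is regular, then $\opH_n(U^-,k)\cong\bigoplus_{l(w)=n}k_{w\rho-\rho}$. Consequently
\[
\sum_n(\dim R^n)\,t^n=\sum_{w\in W}t^{2l(w)}.
\]
\end{lemma}

\begin{proof}
Suppose $\opH_\bullet(U^-,k)_\lambda\ne0$, and put $\eta=\lambda+\rho$. The element $z_i$ acts on the homology of $Y_\lambda$ by the same scalar as on the trivial module. So by \eqref{eq:action}, each $\chi_i$ takes the same value at the points $\nu\mapsto\ve^{2(\eta,\nu)}$ and $\nu\mapsto\ve^{2(\rho,\nu)}$ of the torus $\Hom(X,\overline k{}^\times)$. The $\chi_i$ generate the ring of $W$-invariant functions on this torus. Hence the two points are conjugate, that is, $\eta\in W\rho+Q^*$.

We claim that $\eta\in W\rho$. This is clear if $\ell=\infty$. Otherwise, let $\eta_0$ be a shortest vector in $W\rho+Q^*$. Comparing $\eta_0$ with $\eta_0\pm\ell_\alpha\alpha$ gives $|\pair{\eta_0}{\alpha}|\le\ell_\alpha$ for all $\alpha$. So the dominant conjugate of $\eta_0$ lies in the closed fundamental alcove for $W\ltimes Q^*$, and it equals $\rho$ by \eqref{eq:alcove}. Thus $|\eta|\ge|\rho|$. On the other hand, $\lambda$ is a weight of $\Lambda^\bullet\fn^-$ by Lemma \ref{lemma:resolution}, so $\eta$ is a weight of the simple $\g$-module of highest weight $\rho$. Therefore $|\eta|\le|\rho|$, with equality only if $\eta\in W\rho$. This proves the claim.

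The weight $w\rho-\rho$ occurs exactly once in $\Lambda^\bullet\fn^-$, in degree $l(w)$, so Lemma \ref{lemma:resolution} gives the first statement. The same holds for $U^+$ with the weights negated. The bound in Lemma \ref{lemma:verma} for $\mu=0$ is then concentrated in even degrees, and comparing Euler characteristics shows that it is attained.
\end{proof}

\subsection{The flag manifold}

Let $G^\vee$ be the simply connected compact group whose root system is dual to $\Phi$, and let $T^\vee$ be a maximal torus. If $\chr k=0$, put $B=k'=k$. Otherwise let $B$ be a discrete valuation ring of characteristic zero with residue field $k$, and let $k'$ be its fraction field. We regard $u_1,\ldots,u_r$ as the coordinates on $X\otimes B$ with respect to $\omega_1,\ldots,\omega_r$.

\begin{lemma}\label{lemma:orbit}
Let $\xi\in X\otimes B$ be a point whose image in $X\otimes k$ has trivial stabilizer in $W$. Let $\wt A$ be a graded $B[s,u]$-algebra that is free over $B[s]$, with a basis in the degrees $2l(w)$, $w\in W$. Put $A=\wt A/(s-1)\wt A$. Suppose that for $F=k$ and for $F=k'$, every polynomial in the kernel of $F[u]\to A\otimes F$ vanishes on $W\xi$. Then $\wt A/s\wt A\cong\Hbul(G^\vee/T^\vee,B)$ as graded algebras.
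\end{lemma}

\begin{proof}
The algebra $A$ is free of rank $|W|$ over $B$. It is filtered by the images $A_n$ of the components $\wt A^{2n}$, and $\gr A=\wt A/s\wt A$. By hypothesis, the image of $F[u]$ in $A\otimes F$ maps onto the $|W|$-dimensional algebra of functions on $W\xi$. So $F[u]\to A\otimes F$ is surjective, and its kernel is the ideal of $W\xi$. By Nakayama's lemma $B[u]\to A$ is surjective. Thus $A$ is the ring of functions on $W\xi$ defined by elements of $B[u]$.

Let $V_n$ be the space of functions on $W\xi$ defined by polynomials over $k'$ of degree at most $n$. Then $V_n\subseteq A_n\otimes k'$. Invariant polynomials are constant on $W\xi$, so $\bigoplus V_n/V_{n-1}$ is a quotient of the coinvariant algebra of $W$. Both have dimension $|W|$, so they are equal. Hence $\dim V_n=\#\{w:l(w)\le n\}$, which is the rank of $A_n$. Since $A/A_n$ is free over $B$, we get $A_n=A\cap V_n$. This shows that $\gr A$ depends only on $\xi$.

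It remains to exhibit one algebra $\wt A$ that satisfies the hypotheses and the conclusion. The maximal torus of the adjoint form of $G^\vee$ has character group $\Hom(X,\Z)$. Take the cohomology of $G^\vee/T^\vee$ with coefficients in $B$, equivariant for this torus. Specialize each equivariant parameter $v\in\Hom(X,\Z)$ to $v(\xi)s$, and let $u_i$ act as the equivariant Chern class of the line bundle attached to $\alpha_i^\vee$. The Schubert classes form a basis over $B[s]$, and $\wt A/s\wt A$ is ordinary cohomology. Restriction to the fixed points gives algebra maps $A\to B$ whose composites with $B[u]\to A$ are the evaluations at the points of $W\xi$.
\end{proof}

\begin{theorem}\label{theorem:flag}
Let $k$ be an infinite field with $\chr k\ne2$, and let $\ve\in k^\times$ be regular. Then the relative cohomology ring over $k$ is isomorphic to $\Hbul(G^\vee/T^\vee,k)$.
\end{theorem}

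\begin{proof}
Lift $\ve$ to a unit of $B$. Then $B$ is a $\cz$-algebra, and the lift is regular in $k'$. Work over $B$ with $M=2X$ and $\lambda_i=2\omega_i$, and identify $\fm/\fm^2$ with $X\otimes B$ by $\kappa_{2\nu}-1\mapsto\nu$.

We first choose a central element. Put $\xi_i=\sum_\nu m_{i\nu}\ve^{2(\rho,\nu)}\nu\in X\otimes B$. The determinant
\[
\det\Bigl(\sum_\nu m_{i\nu}\pair{\nu}{\alpha_j}e^\nu\Bigr)_{i,j}\in\Z[X]
\]
is anti-invariant with highest term $e^\rho$, so it equals $e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$; cf.\ \cite[\S8]{Ste}. Substitute $\ve^{2(\rho,\nu)}$ for $e^\nu$. By regularity the result is a unit, so the $\xi_i$ form a basis of $X\otimes B$. The group $W$ acts faithfully on $X\otimes k$, by Minkowski's lemma if the characteristic is odd. As $k$ is infinite, there are $b_i\in B$ such that the image of $\xi=\sum b_i\xi_i$ in $X\otimes k$ has trivial stabilizer. Let $z=\sum b_iz_i$, let $c$ be the scalar by which $z$ acts on the trivial module, and apply Lemma \ref{lemma:delta} with $y_0=c-z$. We will check that $\wt A=\Hbul(\ce[s,u])$ satisfies the hypotheses of Lemma \ref{lemma:orbit}.

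By Lemma \ref{lemma:shamash}, $R$ is computed by a complex of free $B$-modules of finite rank in each degree, compatibly with base change. By Lemma \ref{lemma:kostant}, the cohomology of this complex over $k$ is even. Hence $R$ is even and $B$-free, and $R\otimes k$ is the relative cohomology ring over $k$. Now consider the long exact sequence of
\[
0\to\ce[s,u]\xrightarrow{\ s\ }\ce[s,u]\to\ce[u]\to0.
\]
It shows that $s$ is surjective on the odd part of $\wt A$. That part is bounded below, so it vanishes. Therefore $s$ is injective on $\wt A$, and $\wt A/s\wt A=R$. So $\wt A$ is free over $B[s]$, with a basis in the degrees $2l(w)$.

Let $F$ be $k$ or $k'$, and suppose that $g\in F[u]$ maps to zero in $A\otimes F$. From now on we extend scalars to $F$. Then
\begin{equation}\label{eq:homotopy}
g\equiv[\delta,\phi]\pmod{s-1}\qquad\text{for some odd element }\phi\in\ce[s,u].
\end{equation}
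Fix $w\in W$ and put $Y=Y_{w\rho-\rho}$. By \eqref{eq:action}, $z-c$ acts on $Y$ as the element
\[
f=\sum_{i,\nu}b_im_{i\nu}\ve^{2(\rho,\nu)}(\kappa_{2w\nu}-1)\in\fm,
\]
whose class in $\fm/\fm^2$ is $w\xi$. Write $f=\sum f_iy_i$ with $f_i\in S$. Then $(f_1,\ldots,f_r)$ reduces modulo $\fm$ to the coordinate vector of $w\xi$. The operator $\delta'=\delta(1,f_1,\ldots,f_r)$ on $Y$ satisfies
\[
\delta'^2=-f+\sum f_iy_i=0,
\]
so $(Y,\delta')$ is a $\Z/2$-graded complex of free $S$-modules.

To compute its homology, give $Y[s,s^{-1}]$ the differential $\delta(s,sf_1,\ldots,sf_r)$ and filter by powers of $s$. The filtration is finite in each degree, and the first page of the spectral sequence is $\opH_\bullet(Y,d)[s,s^{-1}]$. By Lemma \ref{lemma:kostant}, $\opH_\bullet(Y,d)$ is one-dimensional, so the spectral sequence degenerates by parity. Thus the homology of $(Y,\delta')$ is one-dimensional and is killed by $\fm$.

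Now factor out $y_1,\ldots,y_r$ one at a time. At each step the long exact sequence shows that the homology stays nonzero and finite-dimensional, with $\fm$ acting nilpotently. So $(Y/\fm Y,\delta')$ has nonzero homology. On $Y/\fm Y$ one has $\delta'=\delta(1,w\xi)$, and \eqref{eq:homotopy} shows that the scalar $g(w\xi)$ is null-homotopic. Hence $g(w\xi)=0$.

Lemma \ref{lemma:orbit} now gives $R\cong\Hbul(G^\vee/T^\vee,B)$, and we tensor with $k$.
\end{proof}

\section{Cohomology for admissible parameters}\label{section:admissible}

\subsection{Weights}

We first show that only the zero weight contributes.

\begin{lemma}\label{lemma:zeroweight}
If $\ve$ is admissible, then $\Hbul(\Ue,k)=\Hbul(\Ue,k)_0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{lemma:resolution} and \ref{lemma:weights}, some nonzero weight $\mu$ of $\Lambda^\bullet\g$ lies in $Q_\ve$. Then $\ve$ has finite order $m$. After conjugating by $W$ we may assume that $\mu$ is dominant, and $\mu\le2\rho$. Let $\theta$ be the highest short root. Then $(\mu,\theta)$ is a positive multiple of $m$, and
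\[
(\mu,\theta)\le(2\rho,\theta)=2h-2<2\ell.
\]
Since $m$ is $\ell$ or $2\ell$, it follows that $m=\ell$ is odd and that $(\mu,\theta)=\ell$. In type $G_2$ we have $\ell\le10$, so $3\nmid\ell$ by (A1). Thus $\ell$ is prime to $D$ in all types.

Consequently $\mu=\ell\nu$ for a dominant weight $\nu$ with $\pair{\nu}{\theta}=1$, that is, a minuscule weight. The class of $\nu$ in $X/Q$ is nontrivial and has odd order, so $\Phi$ has type $A$ or $E_6$. Now
\[
\ell(\nu,\nu)\le(2\rho,\nu)=\sum_{\alpha>0}(\alpha,\nu)^2=h(\nu,\nu).
\]
Hence $\ell=h$. This is impossible in type $E_6$, where $h=12$ is even, and it contradicts (A2) in type $A$.
\end{proof}

\subsection{Ring structure}

We use the following topological result. In characteristic zero it is due to Borel and Leray.

\begin{theorem}[{\cite{Kac}; see also \cite[\S6]{Kit}}]\label{theorem:kac}
Let $\chr k\ne2$, and put $H=\Hbul(G^\vee/T^\vee,k)$. The kernel of the natural map $\operatorname{Sym}(H^2)\to H$ is generated by a homogeneous regular sequence $p_1,\ldots,p_r$, and $H$ is a free module over the image. There is an isomorphism of graded algebras
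\[
\Hbul(G^\vee,k)\cong H/(H^2)\otimes\Lambda(x_1,\ldots,x_r),\qquad\deg x_i=\deg p_i-1.
\]
\end{theorem}

Note that $\Hbul(G^\vee,k)\cong\Hbul(G,k)$ when $\chr k\ne2$. Indeed, the two groups differ only in types $B$ and $C$, where they have the same exponents and no odd torsion.

\begin{theorem}\label{theorem:admissible}
If $\chr k\ne2$ and $\ve$ is admissible, then $\Hbul(\Ue,k)\cong\Hbul(G,k)$ as graded algebras.
\end{theorem}

\begin{proof}
Assume first that $k$ is infinite. Apply Section \ref{subsection:homotopies} with $B=k$, $M=Q$ and $s=0$. By Lemma \ref{lemma:zeroweight}, the cohomology of $\ce$ is $\Hbul(\Ue,k)$. Since $\cc$ does not depend on $M$, Theorem \ref{theorem:flag} gives $\Hbul(\ce[u])=R\cong\Hbul(G^\vee/T^\vee,k)$.

We claim that the classes of $u_1,\ldots,u_r$ form a basis of $R^2$. A derivation $\psi:\Ue\to k$ of weight zero kills the $E_i$ and $F_i$. It therefore kills $K_i-K_i^{-1}$, so $2\psi(K_i)=0$. Thus $\opH^1(\Ue,k)=0$. Now suppose that a linear form in $u$ is the coboundary $\phi\circ\delta$ of some $\phi\in\Hom_\cg(P_1,k_0)$. Setting $u=0$ gives $\phi\circ d=0$. So $\phi=\phi'\circ d=\phi'\circ\delta$ for some $\phi'\in\Hom_\cg(P_0,k_0)$, and then $\phi\circ\delta=0$. Hence the classes of the $u_i$ are linearly independent. The claim follows, because $\dim R^2=r$.

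We may thus apply Theorem \ref{theorem:kac} to the map $k[u]\to R$. Choose homogeneous elements $\wt x_i\in\ce[u]$ with $\partial\wt x_i=p_i$. Choose homogeneous cocycles $\wt b_j\in\ce[u]$ whose classes form a basis of $R$ over $k[u]/(p_1,\ldots,p_r)$. Let $\mathcal K$ be the Koszul complex of $p_1,\ldots,p_r$ over $k[u]$, with its usual basis $e_I$ indexed by the sets $I=\{i_1<\cdots<i_n\}$. The $p_i$ are central in $\ce[u]$, so there is a $k[u]$-linear chain map
\[
\bigoplus_j\mathcal K[-\deg\wt b_j]\to\ce[u],\qquad(e_I)_j\mapsto\wt b_j\,\wt x_{i_1}\cdots\wt x_{i_n}.
\]
It is a quasi-isomorphism, because the $p_i$ form a regular sequence. Its cone is free over $k[u]$, so it stays acyclic when we factor out $u_1,\ldots,u_r$ in turn. Modulo $u$, the differential of $\mathcal K$ is zero. Hence, if $b_j$ and $x_i$ denote the classes in $\Hbul(\Ue,k)$ of the reductions of $\wt b_j$ and $\wt x_i$, then the products $b_jx_{i_1}\cdots x_{i_n}$ form a basis of $\Hbul(\Ue,k)$.

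Reduction modulo $u$ induces an algebra map $R/(R^2)\to\Hbul(\Ue,k)$. By graded commutativity it extends to an algebra map
\[
R/(R^2)\otimes\Lambda(x_1,\ldots,x_r)\to\Hbul(\Ue,k),
\]
and we have just shown that this map takes a basis to a basis. Theorem \ref{theorem:kac} completes the proof for infinite $k$.

If $k$ is finite of characteristic $p$, we obtain the isomorphism over $\overline k$. For odd $p$, the ring $\Hbul(G,\F_p)$ is free graded-commutative modulo the $p$-th powers of its even generators (see the tables in \cite{Kac}). So every element of positive even degree in $\Hbul(\Ue,k)$ has $p$-th power zero. A choice of minimal homogeneous generators then defines a surjection $\Hbul(G,k)\to\Hbul(\Ue,k)$, which is bijective by dimension.
\end{proof}

\section{Cohomology for the remaining parameters}\label{section:converse}

\subsection{Nonzero weights}

Inadmissible parameters can be detected by an Euler characteristic.

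\begin{lemma}\label{lemma:euler}
Let $k$ be any field.
\begin{enumerate}
\item If $\ve$ violates \textup{(A1)}, then $\Hbul(U^{2Q},k)_\mu\ne0$ for some nonzero $\mu\in Q^*$.
\item If $\ve$ violates \textup{(A2)}, then $\Hbul(U^{2Q},k)_\mu\ne0$ for $\mu=n\omega_1\in Q_\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:shamash} and \ref{lemma:verma}, it suffices to show that $e^\mu$ has a nonzero coefficient in
\[
\prod_{\alpha\in\Phi}(1-e^\alpha)=\sum_{w,w'\in W}\sgn(ww')\,e^{w\rho-w'\rho}.
\]
The constant term of this expression is $|W|$.

In case (1) there is a root $\alpha$ with $\rho-s_\alpha\rho\in Q^*$. The involution $w'\mapsto w's_\alpha$ then shows that the coefficients of the $e^\mu$ with $\mu\in Q^*$ add up to zero. So one with $\mu\ne0$ is nonzero.

In case (2), write the roots as $\epsilon_i-\epsilon_j$, so that $\mu=\sum_{j>1}(\epsilon_1-\epsilon_j)$. A set of roots with sum $\mu$ contains every $\epsilon_1-\epsilon_j$ and no $\epsilon_j-\epsilon_1$. Its other members form an arbitrary subset of $A_{n-2}$ with sum zero. So the coefficient is $(-1)^{n-1}(n-1)!$.
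\end{proof}

When $\ve$ has even order, the weight in part (1) need not lie in $Q_\ve$, so it may be invisible in $\Hbul(\Ue,k)$. We will move it into $Q_\ve$ by means of divided powers.

\subsection{The adjoint action}

The next lemma is a variant of results in \cite{HL,LTV}.

\begin{lemma}\label{lemma:adjoint}
The algebra $U^{2Q}_\cz$ is stable under all $\ad E_i^{(n)}$ and $\ad F_i^{(n)}$.
\end{lemma}

\begin{proof}
By the coproduct formulas for divided powers, it is enough to treat the generators. For $x$ of degree $\mu$ one has
\[
(\ad E_i)x=E_ix-q^{(\alpha_i,\mu)}xE_i,\qquad(\ad F_i)x=q^{-(\alpha_i,\mu)}\wt F_ix-x\wt F_i.
\]
For $\nu\in Q$ and $b=\pair{\nu}{\alpha_i}$, this gives
\[
(\ad E_i)^n(E_i^aK_{2\nu})=\prod_{j=0}^{n-1}\bigl(1-q_i^{2(a+b+j)}\bigr)\,E_i^{a+n}K_{2\nu}.
\]
The scalar is divisible by $[n]_{q_i}!$, which settles the generators $E_i$ and $K_{2\nu}$. By \eqref{eq:EF}, $(\ad E_i)\wt F_j$ is zero for $j\ne i$, and it is a unit times $K_i^2-1$ for $j=i$. So for $n\ge2$, the element $(\ad E_i)^n\wt F_i$ is a unit times $\prod_{j=2}^n(1-q_i^{2j})\,E_i^{n-1}K_i^2$, which is again divisible by $[n]_{q_i}!$. Finally let $j\ne i$. Then $(\ad E_i)^nE_j=0$ for $n>-a_{ij}$ by the Serre relation, while $[n]_{q_i}!$ is a unit in $\cz$ for $n\le-a_{ij}$. The computation for $F_i$ is the same, with the roles of $E_j$ and $\wt F_j$ exchanged.
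\end{proof}

\begin{theorem}\label{theorem:inadmissible}
If $\chr k\ne2$ and $\ve$ is not admissible, then $\dim\Hbul(\Ue,k)>\dim\Hbul(G,k)$.
\end{theorem}

\begin{proof}
Let $\A=k[q]_{(q-\ve)}$. The homology $\opH_\bullet(U^{2Q}_\A,\A)$ is a finitely generated $Q$-graded $\A$-module by Lemma \ref{lemma:resolution}. Let $T$ be the reduction modulo $q-\ve$ of its torsion submodule. The parameter $q\in k(q)$ is admissible. So Theorem \ref{theorem:admissible} and Lemma \ref{lemma:weights}, applied over $k(q)$, show that the homology has rank $\dim\Hbul(G,k)$ in weight zero and rank zero in all other weights. By the universal coefficient theorem,
\begin{equation}\label{eq:UCT}
\dim\Hbul(U^{2Q}_\ve,k)_\mu=\delta_{\mu,0}\dim\Hbul(G,k)+2\dim T_\mu.
\end{equation}
In view of Lemma \ref{lemma:weights}(2), we must show that $T_\mu\ne0$ for some $\mu\in Q_\ve$. If (A2) fails, this is Lemma \ref{lemma:euler}(2). So assume that (A1) fails.

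The homology is computed by the bar complex, whose terms are the tensor powers of $U^{2Q}_\A$. By Lemma \ref{lemma:adjoint} the divided powers act on these terms. They commute with the differential, because the multiplication and the counit are equivariant for the adjoint action. Hence they act on the homology, on its torsion submodule, and on $T$. Put $e_i=E_i^{(\ell_i)}$ and $f_i=F_i^{(\ell_i)}$. If $\mu\in Q^*$, then $\pair{\mu}{\alpha_i}=n\ell_i$ for some $n\in\Z$, and on $T_\mu$ the commutation formula for divided powers reads
\[
e_if_i=\sum_{t=0}^{\ell_i}\qbin{n\ell_i}{t}_{\ve^{d_i}}F_i^{(\ell_i-t)}E_i^{(\ell_i-t)}.
\]
The binomial coefficient vanishes for $0<t<\ell_i$. For $t=\ell_i$ it equals $\sigma^{(n-1)\ell_i}n$, where $\sigma=\ve^{d_i\ell_i}=\pm1$. Therefore
\begin{equation}\label{eq:sl2}
[e_i,f_i]=\pm n\quad\text{on }T_\mu,
\end{equation}
with a sign that depends only on $i$ and the parity of $n$.

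We claim that $T_\mu\ne0$ for some $\mu$ of the form $\pm\ell_i\alpha_i$. Suppose first that $k=\C$. By Lemma \ref{lemma:euler}(1) and \eqref{eq:UCT}, there is a nonzero $\mu=\sum c_i\ell_i\alpha_i\in Q^*$ with $T_\mu\ne0$. Choose one with $\sum|c_i|$ minimal. Since $(\mu,\mu)>0$, there is an $i$ with $c_i\pair{\mu}{\alpha_i}>0$. Say $c_i>0$, the other case being symmetric, and write $\pair{\mu}{\alpha_i}=n\ell_i$ with $n>0$. If $T_{\mu-\ell_i\alpha_i}$ were zero, then $\bigoplus_{j\ge0}T_{\mu+j\ell_i\alpha_i}$ would be stable under $e_i$ and $f_i$. By \eqref{eq:sl2}, the trace of their commutator on this space would be
\[
\pm\sum_{j\ge0}(n+2j)\dim T_{\mu+j\ell_i\alpha_i}\ne0,
\]
which is absurd. So $T_{\mu-\ell_i\alpha_i}\ne0$, and minimality forces $\mu=\ell_i\alpha_i$.

For general $k$, let $\zeta\in\C$ be a root of unity of the same order as $\ve$. Then $\zeta$ also violates (A1). There is a ring map $\Z[\zeta]\to k$ with $\zeta\mapsto\ve$, and the localization of $\Z[\zeta]$ at its kernel is a $\cz$-algebra. Over this ring each weight space of the cohomology is computed by a finite complex of free modules of finite rank. Ranks of matrices can only drop under specialization, so
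\[
\dim\Hbul(U^{2Q}_\ve,k)_\mu\ge\dim\Hbul(U^{2Q}_\zeta,\C)_\mu.
\]
The claim for $k$ now follows from the claim for $\C$ and \eqref{eq:UCT}.

Finally, let $\mu=\pm\ell_i\alpha_i$ be as in the claim. By \eqref{eq:sl2}, $[e_i,f_i]$ acts on $T_\mu$ as $\pm2\ne0$. So $e_i$ or $f_i$ is nonzero on $T_\mu$, and hence $T_0\ne0$ or $T_{2\mu}\ne0$. Both $0$ and $2\mu$ lie in $Q_\ve$.
\end{proof}

\subsection{The main theorem}

We now assemble the results.

\begin{theorem}\label{theorem:main}
Let $k$ be a field, and let $\ve\in k^\times$ be such that $\ve^2$ has order $\ell>D$. Then $\Hbul(\Ue,k)\cong\Hbul(G,k)$ as graded algebras if and only if $\chr k\ne2$ and $\ve$ is admissible. If $\chr k\ne2$ and $\ve$ is not admissible, then $\dim\Hbul(\Ue,k)>\dim\Hbul(G,k)$.
\end{theorem}

\begin{proof}
By Theorems \ref{theorem:admissible} and \ref{theorem:inadmissible}, only characteristic $2$ remains. Sending the $E_i$ and $F_i$ to zero defines a surjection of augmented algebras $\Ue\to k[Q/2Q]$. In characteristic $2$ this gives $\opH^1(\Ue,k)\ne0$, whereas $\opH^1(G,k)=0$.
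\end{proof}

\begin{corollary}
Let $\ve\in\C^\times$ with $\ell>D$. Then $\Hbul(\Ue,\C)$ is an exterior algebra generated in the classical degrees if and only if $\ve$ is admissible. In particular, Conjectures 5.5 and 5.6 of \cite{Dru} are true.
\end{corollary}

For roots of unity of odd order $\ell$, prime to $3$ in type $G_2$, the bound $\ell>h$ in the second conjecture is thus exactly right. Indeed, $h$ is odd only in type $A$, where $\ell=h$ violates (A2).

The odd torsion primes of $G$ are $3$ in types $F_4$, $E_6$, $E_7$ and $E_8$, and $5$ in type $E_8$. At these primes $\dim\Hbul(G,k)>2^r$, while at all other odd primes $\Hbul(G,k)$ is an exterior algebra generated in the classical degrees. So we also obtain:

\begin{corollary}
Let $\chr k=p>0$ and $\ell>D$. Then $\Hbul(\Ue,k)$ is an exterior algebra generated in the classical degrees if and only if $\ve$ is admissible and $p$ is an odd prime that is not a torsion prime of $G$.
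\end{corollary}

For example, if $\g$ has type $F_4$ and $k=\F_3(q)$, then
\[
\Hbul(U_q,k)\cong k[x_8]/(x_8^3)\otimes\Lambda(x_3,x_7,x_{11},x_{15}),
\]
where the subscripts indicate degrees.

\end{document}
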